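\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coroalph}[theoalph]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{ques}[prop]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\chiinff}{\chi_{\inf}(f)}
\newcommand{\chiperf}{\chi_{\operatorname{per}}(f)}

\begin{document}

\title[Asymptotic expansion with an arbitrary critical set]{Asymptotic expansion of interval maps with an arbitrary critical set}
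\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier showed that, for a topologically exact smooth interval map without flat critical points, the infimum of the Lyapunov exponents can be read from the periodic orbits, from the lengths of pull-backs, and from the derivatives at iterated preimages.
We prove this for every topologically exact~$C^\infty$ map, with no hypothesis on the critical set.
If the critical points are non-flat, then~$C^1$ regularity is enough.
For~$C^r$ maps with an arbitrary critical set the result holds above an explicit threshold, and we show by examples that this threshold is optimal.

When the infimum is positive and the derivative is H{\"o}lder continuous, we also replace the subexponential loss in the bound for pull-backs by a polynomial one.
As an application, a topologically exact~$C^\infty$ map has an exponentially mixing absolutely continuous invariant probability if and only if it is uniformly hyperbolic on periodic orbits.
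This equivalence fails in every finite smoothness class.
\end{abstract}

\maketitle

\section{Introduction}
Nonuniform hyperbolicity of a one-dimensional map can be expressed through periodic orbits, invariant measures, preimages of small sets, or decay of correlations.
The resulting conditions were shown to agree by Nowicki and Sands for $S$-unimodal maps~\cite{NowSan98}, and by Przytycki, Rivera-Letelier, and Smirnov for complex rational maps~\cite{PrzRiv07,PrzRivSmi03}.
For smooth interval maps with several critical points this is due to Rivera-Letelier~\cite{Riv20}, whose Main Theorem identifies the corresponding exponential rates.

For interval maps these results assume that the critical points are finite in number and non-flat, and their proofs go through the Koebe principle.
In this paper we show that for~$C^\infty$ maps no assumption on the critical set is needed, and that for non-flat maps no regularity beyond~$C^1$ is needed.
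The two assumptions cannot be dropped together, and we find the threshold at which the theorem breaks down in class~$C^r$.
We also sharpen the estimates of~\cite{Riv20} for the maps considered there.

\subsection{Expansion rates}
\label{ss:main}
Let~$I$ be a compact interval and~$f \colon I \to I$ a map of class~$C^1$.
It is \emph{topologically exact} if each nonempty open subset of~$I$ is mapped onto~$I$ by some iterate.
Write~$\Crit(f)$ for the set of zeros of~$Df$.
We call~$f$ \emph{non-flat} if~$\Crit(f)$ is finite and if for each of its points~$c$ there is~$\ell_c > 1$ such that~$|Df(x)| / |x - c|^{\ell_c - 1}$ stays between two positive constants as~$x \to c$.
A topologically exact~$C^\infty$ map is non-flat precisely when it is \emph{non-degenerate} in the sense of~\cite{Riv20}.

The Lyapunov exponents of an invariant Borel probability measure~$\nu$ and of a point~$p$ of period~$n$ are
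$$ \chi_\nu(f) := \int \ln |Df| \dd \nu
\quad \text{and} \quad
\chi_p(f) := \frac{1}{n} \ln |Df^n(p)|, $$
and~$p$ is \emph{hyperbolic repelling} if~$\chi_p(f) > 0$.
Let~$\chiinff$ be the infimum of~$\chi_\nu(f)$ over all~$\nu$, and~$\chiperf$ the infimum of~$\chi_p(f)$ over all hyperbolic repelling periodic points.
For an interval~$J$, a point~$x_0$, and an integer~$n \ge 1$, put
\begin{align*}
M_n(J) & := \sup \left\{ |W| : W \text{ connected component of } f^{-n}(J) \right\}, \\
\Lambda_n(x_0) & := \min \left\{ |Df^n(x)| : x \in f^{-n}(x_0) \right\}.
\end{align*}
Finally, with~$\| \cdot \|$ the supremum norm, put
$$ R(f) := \lim_{n \to + \infty} \frac{1}{n} \ln \| Df^n \|
\quad \text{and} \quad
V_n := \bigcup_{j = 0}^n f^j(\Crit(f) \cup \partial I). $$
For non-integer~$r$, the class~$C^r$ is the usual H{\"o}lder class.

\begin{maintheo}
Let~$f \colon I \to I$ be a topologically exact map satisfying one of the following hypotheses:
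\begin{enumerate}
\item[(a)] $f$ is of class~$C^\infty$.
\item[(b)] $f$ is of class~$C^1$ and non-flat.
\item[(c)] $f$ is of class~$C^r$ for some real~$r > 1$, and~$\chiperf > R(f)/r$.
\end{enumerate}
Then~$\chiperf = \chiinff$, and we have the following.
\begin{enumerate}
\item[1.]
Every interval~$J \subset I$ with~$0 < |J| < |I|$ satisfies
$$ \lim_{n \to + \infty} \frac{1}{n} \ln M_n(J) = - \chiinff. $$
\item[2.]
Every~$x_0$ in~$I$ satisfies $\limsup_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) \le \chiinff$, and every~$x_0$ outside a set of Hausdorff dimension zero satisfies
$$ \lim_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) = \chiinff. $$
\item[3.]
If~$\chiinff > 0$ and~$Df$ is H{\"o}lder continuous, then there are~$A, C > 0$ such that for all~$n \ge 1$, all~$J$ as in item~$1$, and all~$x_0$ in~$I$,
$$ M_n(J) \le C n^A e^{- n \chiinff}
\quad \text{and} \quad
\Lambda_n(x_0) \ge \frac{\dist(x_0, V_n)}{C n^A} e^{n \chiinff}. $$
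\end{enumerate}
\end{maintheo}

For topologically exact maps, the Main Theorem of~\cite{Riv20} gives the equality~$\chiperf = \chiinff$, item~$1$ for short intervals, and item~$2$, when~(a) and~(b) hold \emph{simultaneously}.
Under~(a) alone the map can have flat critical points and infinitely many turning points.

Item~$3$ adds information even for polynomials.
The bound in~\cite[Main Theorem']{Riv20} is~$M_n(J) \le C_\chi e^{-n \chi}$ for each~$\chi$ strictly less than~$\chiinff$.
Item~$3$ reaches the exponent~$\chiinff$ itself up to a power of~$n$, and its second inequality has no exceptional set.

\subsection{Flat points and finite smoothness}
Cases~(a) and~(c) depend on the next result, according to which expansion along periodic orbits restricts the critical set.

\begin{theoalph}
\label{t:flat}
Let~$r > 1$ and let~$f \colon I \to I$ be a topologically exact map of class~$C^r$.
If there is a point~$c$ such that~$D^i f(c) = 0$ for every integer~$i$ with~$1 \le i < r$, then
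$$ \chiperf = \chiinff \le R(f)/r. $$
In particular, a topologically exact~$C^\infty$ map with~$\chiperf > 0$ is non-degenerate.
\end{theoalph}

Nothing is assumed about the orbit of~$c$, or about the other critical points.

The following examples show that~$C^\infty$ cannot be replaced by any finite smoothness in~(a), and that the factor~$1/r$ in~(c) cannot be lowered.
A measure that is an invariant probability and is absolutely continuous with respect to the Lebesgue measure~$\Leb$ is called an \emph{acip}.
As in~\cite{Riv20}, an invariant probability~$\nu$ is \emph{exponentially mixing} if there are~$C > 0$ and~$\rho$ in~$(0, 1)$ such that
\begin{equation}
\label{e:mixing}
\left| \int \varphi \circ f^n \cdot \psi \dd \nu - \int \varphi \dd \nu \int \psi \dd \nu \right|
\le C \| \varphi \| \Lip(\psi) \rho^n
\end{equation}
for all~$n \ge 1$, all continuous~$\varphi$, and all Lipschitz~$\psi$.

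\begin{theoalph}
\label{t:examples}
For every real~$r > 1$ and every~$\eps$ in~$(0, 1)$ there is a topologically exact map~$f \colon [0, 1] \to [0, 1]$ of class~$C^r$ such that
$$ \chiperf = \chiinff \ge (1 - \eps) R(f)/r > 0, $$
such that~$\Lambda_n(x_0)$ grows exponentially for all but countably many~$x_0$, and such that for every~$\delta$ in~$(0, 1)$
$$ \lim_{n \to + \infty} \frac{1}{n} \ln M_n([0, \delta]) = 0. $$
This map has no exponentially mixing acip.
\end{theoalph}

\subsection{Nonuniform hyperbolicity of smooth maps}
The results above remove the non-degeneracy hypothesis from the following equivalences of~\cite[Corollary~A]{Riv20}.

\begin{coroalph}
\label{c:equivalences}
Let~$f \colon I \to I$ be a topologically exact map of class~$C^\infty$.
Then the conditions below are equivalent, and each of them forces~$f$ to be non-degenerate.
\begin{enumerate}
\item[1.] $\chiinff > 0$.
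\item[2.] $\chiperf > 0$.
\item[3.] $f$ has an exponentially mixing acip.
\item[4.] \emph{(Exponential shrinking.)} There are~$C, \delta > 0$ and~$\lambda > 1$ such that~$M_n(J) \le C \lambda^{-n}$ for all~$n \ge 1$ and all intervals~$J$ with~$|J| \le \delta$.
\item[5.] Some~$x_0$ in~$I$ satisfies~$\liminf_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) > 0$.
\end{enumerate}
Conditions~$1$, $2$, $4$, and~$5$ are also equivalent for topologically exact non-flat maps of class~$C^1$.
\end{coroalph}

For non-degenerate maps, $1 \Leftrightarrow 3$ is the solution given in~\cite{Riv20} to the one-dimensional case of~\cite[Conjecture~1]{Luz06}.
By Theorem~\ref{t:examples}, for general~$C^r$ maps conditions~$1$, $2$, and~$5$ together imply neither~$3$ nor~$4$.

\subsection{Notes and references}
Topological exactness on~$I$ is assumed throughout.
Some such hypothesis is needed for items~$1$ and~$2$, see~\cite[\S1.6]{Riv20}.
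The paper~\cite{Riv20} also treats the equality~$\chiperf = \chiinff$ without exactness, as well as~$C^3$ maps on their Julia sets, and~\cite{PrzRiv19} gives a qualitative version for generalized multimodal maps with non-flat critical points.
We do not extend those variants.

Chung, Rivera-Letelier, and Takahasi~\cite[\S3]{ChuRivTak19} obtained subexponential distortion bounds for topologically exact non-flat maps with H{\"o}lder derivative, in their work on large deviations; see~\cite{Ari26} for recent work on this class.
Our subexponential estimates in~\S\ref{s:non-flat} are close to theirs and to~\cite[Lemma~3.3]{Riv20}.
The use of points that the critical orbits approach slowly comes from~\cite{PrzRivSmi03}, and the return time estimate~\eqref{e:return} from~\cite{Prz93}.

The equality~$\chiperf = \chiinff$ is the soft part of the Main Theorem.
As noted in~\cite[\S\S1.2, 2]{ChuRivTak19}, the specification property and upper semicontinuity already give periodic orbits whose exponents are nearly minimal.
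To make them hyperbolic repelling we use Katok's closing argument~\cite{Kat80} and the one-dimensional Pesin theory of Ledrappier~\cite{Led81} and Dobbs~\cite{Dob14}.

Periodic orbits of arbitrarily small exponent were found by Chung and Takahasi~\cite{ChuTak17} for a class of $S$-unimodal maps with a non-recurrent flat critical point.
Dobbs~\cite{Dob14} showed that very flat critical points of a piecewise monotone map obstruct the existence of an acip of positive exponent.
These are the closest precedents of Theorem~\ref{t:flat} and Corollary~\ref{c:equivalences} that we know for flat maps.

The number~$R(f)/r$ is familiar from Yomdin's theory~\cite{Yom87}.
For interval maps it appears in the study of measures of maximal entropy~\cite{Buz97}, of acips~\cite{Del24}, and of the continuity of exponents~\cite{DelLi25}.
Our examples use a device found in~\cite{Buz97}: fast oscillations accumulating at a preimage of a repelling fixed point.

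We leave two points open.
\begin{ques}
Can the factor~$n^A$ be removed from item~$3$ of the Main Theorem?
Does item~$1$ hold for every topologically exact~$C^2$ map with finitely many critical points?
\end{ques}

\subsection{Strategy and organization}
In~\cite{Riv20} one passes from periodic orbits to backward derivatives, and from these to pull-backs.
We go from periodic orbits to pull-backs directly.
An interval that~$f^n$ maps onto~$I$ contains a fixed point of~$f^n$, so the \emph{supremum} of~$|Df^n|$ on it is at least~$e^{n \chiinff}$.
Thus only upper bounds for derivatives are needed, and these can be obtained one iterate at a time, without the Koebe principle.

This remark and its converse are in~\S\ref{s:preliminaries}.
In~\S\ref{s:non-flat} we treat non-flat maps, for which~$\sup_U |Df|$ is comparable to~$|f(U)|/|U|$ on every interval~$U$.
That comparison fails for general~$C^r$ maps.
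In~\S\ref{s:flat} we replace it by a bound in terms of~$(|f(U)|/|U|)^{1 - 1/r}$, which still telescopes along orbits.
The resulting loss is cancelled by a single passage near a flat point, and this gives Theorem~\ref{t:flat}.
The Main Theorem is proved at the end of~\S\ref{s:flat}, Corollary~\ref{c:equivalences} in~\S\ref{s:NUH}, and Theorem~\ref{t:examples} in~\S\ref{s:examples}.
Appendix~\ref{s:branches} contains the fact from Pesin theory that we use.

\section{Preliminaries}
\label{s:preliminaries}
Unless stated otherwise, intervals have positive length and are contained in~$I$, and~$B(X, t)$ is the open $t$-neighborhood of~$X$ in~$I$.
The \emph{distortion} of a map~$g$ on an interval~$U$ is~$\sup_U |Dg| / \inf_U |Dg|$, taken to be infinite if~$Dg$ vanishes somewhere on~$U$.
In this section~$f \colon I \to I$ is topologically exact and of class~$C^1$.

\subsection{Covering times}
The map~$f$ is onto, is not injective, and is not constant on any interval.
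Moreover~$\| Df \| > 1$, and no compact interval other than~$I$ is mapped into itself by an iterate of~$f$.
In particular, $\Crit(f)$ is nonempty and contains no periodic point.

For a compact interval~$W$ let~$\tau(W)$ be the least~$n \ge 0$ such that~$f^n(W) = I$, and put
$$ \delta_n := \sup \{ |W| : \tau(W) \ge n \}. $$
This sequence is nonincreasing and tends to~$0$.
Indeed, if~$I$ is divided into finitely many intervals of length at most~$\delta/2$, then every interval of length at least~$\delta$ contains one of them.
From the definitions,
\begin{align}
\label{e:orbit sizes}
|f^j(W)| & \le \delta_{n - j} && \text{if } 0 \le j \le n \le \tau(W), \\
\label{e:pull-back sizes}
M_n(J) & \le \delta_n && \text{if } |J| < |I|.
\end{align}

\subsection{Derivatives on covering intervals}
\begin{lemm}
\label{l:covering}
We have~$\chiinff \ge 0$, and the following properties hold.
\begin{enumerate}
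\item[1.]
If~$n \ge 1$ and~$W$ is a compact interval with~$f^n(W) = I$, then $\sup_W |Df^n| \ge e^{n \chiinff}$.
\item[2.]
For every~$\chi > \chiinff$ and every large~$n$, there is a compact interval~$W$ with~$f^n(W) = I$ and~$\sup_W |Df^n| \le e^{n \chi}$.
\end{enumerate}
\end{lemm}
\begin{proof}
In item~$1$ the interval~$W$ contains a fixed point~$p$ of~$f^n$.
The invariant probability on the orbit of~$p$ has exponent~$\frac{1}{n} \ln |Df^n(p)|$, so this number is at least~$\chiinff$.

For item~$2$, fix~$\chi'$ in~$(\chiinff, \chi)$ and an invariant probability~$\nu$ with~$\chi_\nu(f) < \chi'$.
By monotone convergence there is~$\eta > 0$ such that~$\varphi := \ln(|Df| + \eta)$ satisfies~$\int \varphi \dd \nu < \chi'$.
Take~$\delta$ in~$(0, |I|)$ such that~$|Df(x) - Df(y)| \le \eta$ whenever~$|x - y| \le \delta$, and~$N$ such that~$\delta_N < \delta$.
Given~$m \ge 1$, the invariance of~$\nu$ provides a point~$x$ with~$\sum_{j < m} \varphi(f^j(x)) < m \chi'$.
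By continuity there is a compact interval~$W$ containing~$x$ such that~$\max_{0 \le j \le m} |f^j(W)| = \delta$.
Then
$$ f^{m + N}(W) = I
\quad \text{and} \quad
\sup_W |Df^{m + N}| \le \| Df^N \| e^{m \chi'}. $$
This gives item~$2$ with~$n = m + N$.
Since~$f^n(W) = I$ forces~$\sup_W |Df^n| \ge 1$, it also gives~$\chiinff \ge 0$.
\end{proof}

The interval~$W$ in item~$2$ contains a preimage by~$f^n$ of every point.
For each compact interval~$J'$ it also contains an interval that~$f^n$ maps onto~$J'$, and this interval has length at least~$|J'| e^{-n \chi}$.
So every interval~$J$ and every point~$x_0$ satisfy
\begin{equation}
\label{e:easy}
\liminf_{n \to + \infty} \frac{1}{n} \ln M_n(J) \ge - \chiinff
\quad \text{and} \quad
\limsup_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) \le \chiinff.
\end{equation}

\subsection{Hyperbolic repelling periodic points}
We use Ruelle's inequality~\cite{Rue78}: the entropy of an ergodic invariant probability~$\nu$ of a~$C^1$ interval map~$f$ is at most~$\max \{ 0, \chi_\nu(f) \}$.

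\begin{lemm}
\label{l:periodic}
If~$Df$ is H{\"o}lder continuous or~$f$ is non-flat, then~$\chiperf = \chiinff$.
\end{lemm}
\begin{proof}
Clearly~$\chiperf \ge \chiinff$.
Fix~$\chi > \chiinff$, disjoint compact intervals~$I_1, I_2$, and~$N$ such that~$f^N(I_1) = f^N(I_2) = I$.
For large~$n$ take~$W$ as in Lemma~\ref{l:covering}(2), and compact intervals~$W_1, W_2 \subset W$ with~$f^n(W_i) = I_i$.
These are disjoint, and~$g := f^{n + N}$ maps each of them onto~$I$.
So~$g$ restricted to the compact set~$\bigcap_{j \ge 0} g^{-j}(W_1 \cup W_2)$ has the full shift on two symbols as a factor.
By the variational principle this set carries an ergodic measure~$\mu$ of~$g$ with positive entropy.
The average~$\nu$ of~$\mu, f_* \mu, \ldots, f^{n + N - 1}_* \mu$ is ergodic for~$f$ and has positive entropy.
Hence it has no atoms, and
\begin{equation}
\label{e:horseshoe}
0 < \chi_\nu(f) = \frac{1}{n + N} \int \ln |Dg| \dd \mu \le \frac{n \chi + \ln \| Df^N \|}{n + N}.
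\end{equation}

Apply Lemma~\ref{l:branches} to~$\nu$.
By Poincar{\'e} recurrence we can choose the backward orbit~$(x_j)_{j \ge 0}$ in that lemma so that~$x_0$ is interior to~$I$ and is the limit of a subsequence of~$(x_j)_{j \ge 0}$.
Let~$B \subset I$ be a compact interval centered at~$x_0$ on which the inverse branches~$\phi_j$ are defined.
For infinitely many~$j$ we have~$\phi_j(B) \subset B$.
The fixed points of these~$\phi_j$ are periodic points of~$f$ whose exponents tend to~$\chi_\nu(f) > 0$.
Thus~$\chiperf \le \chi_\nu(f)$.
To conclude, let~$n \to + \infty$ and then~$\chi \to \chiinff$ in~\eqref{e:horseshoe}.
\end{proof}

\section{Shrinking of components for non-flat maps}
\label{s:non-flat}
This section establishes the estimates behind case~(b) and item~$3$ of the Main Theorem.

\begin{prop}
\label{p:non-flat}
Let~$f \colon I \to I$ be a topologically exact non-flat map of class~$C^1$.
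Then there are numbers~$C_n \ge 1$ with~$\ln C_n = o(n)$ such that for all~$n \ge 1$ and all~$x_0$ in~$I$,
$$ \delta_n \le C_n e^{- n \chiinff}
\quad \text{and} \quad
\Lambda_n(x_0) \ge C_n^{-1} \dist(x_0, V_n) e^{n \chiinff}. $$
If~$\chiinff > 0$ and~$Df$ is H{\"o}lder continuous, then one can take~$C_n = C n^A$ for some constants~$A$ and~$C$.
\end{prop}

The proof comes after three lemmas, in which~$f$ is as in the proposition.
By non-flatness and compactness there is~$K_0 > 1$ such that on all of~$I$
\begin{equation}
\label{e:product}
K_0^{-1} \prod_{c \in \Crit(f)} |x - c|^{\ell_c - 1}
\le |Df(x)| \le
K_0 \prod_{c \in \Crit(f)} |x - c|^{\ell_c - 1}.
\end{equation}

\begin{lemm}
\label{l:one step}
There is~$K > 1$ with the following properties.
\begin{enumerate}
\item[1.] Every compact interval~$U$ satisfies~$\sup_U |Df| \le K |f(U)| / |U|$.
\item[2.] If~$|y - x| \le \dist(x, \Crit(f))$, then~$|Df(y)| \le K |Df(x)|$.
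\end{enumerate}
\end{lemm}
\begin{proof}
In item~$2$ we have~$|y - c| \le 2 |x - c|$ for each critical point~$c$, so~\eqref{e:product} applies.
For item~$1$, put~$b := 3(\# \Crit(f) + 1)$ and let~$U'$ be the middle third of a longest component of~$U \setminus \Crit(f)$.
Both~$|U'|$ and~$\dist(U', \Crit(f))$ are at least~$|U|/b$.
So~$|y - c| \le (b + 1)|z - c|$ for~$y$ in~$U$, $z$ in~$U'$, and~$c$ in~$\Crit(f)$.
By~\eqref{e:product}, $\sup_U |Df|$ is at most a constant times~$\inf_{U'} |Df|$, and the latter is at most~$|f(U')|/|U'| \le b |f(U)|/|U|$.
\end{proof}

For a compact interval~$U$ define~$\theta(U) \ge 0$ by letting~$e^{\theta(U)}$ be the minimum of~$K$ and the distortion of~$f$ on~$U$.
Put
$$ \Theta_n := \sup \left\{ \sum_{j = 0}^{n - 1} \theta(f^j(W)) : \tau(W) \ge n \right\}. $$

\begin{lemm}
\label{l:telescope}
For all~$n \ge 1$ and all~$x_0$ in~$I$,
\begin{align}
\label{e:length}
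\delta_n & \le |I| \sup_{m \ge n} \exp \left( \Theta_m - m \chiinff \right), \\
\label{e:derivative}
\Lambda_n(x_0) & \ge \delta_n^{-1} e^{- \Theta_n} \dist(x_0, V_n).
\end{align}
\end{lemm}
\begin{proof}
By Lemma~\ref{l:one step}(1) and the mean value theorem, every compact interval~$U$ satisfies~$\sup_U |Df| \le e^{\theta(U)} |f(U)|/|U|$.
Let~$W$ be such that~$m := \tau(W) \ge n$.
Multiplying these inequalities for~$U = W, \ldots, f^{m - 1}(W)$ and using Lemma~\ref{l:covering}(1), we get
$$ e^{m \chiinff} \le \sup_W |Df^m| \le e^{\Theta_m} |I| / |W|. $$
This proves~\eqref{e:length}.

For~\eqref{e:derivative}, suppose~$\rho := \dist(x_0, V_n) > 0$ and let~$x$ be in~$f^{-n}(x_0)$.
The set~$S := \partial I \cup \Crit(f^n)$ is mapped into~$V_n$ by~$f^n$.
So~$x$ lies in a component of~$I \setminus S$, which~$f^n$ maps diffeomorphically onto an interval containing~$(x_0 - \rho, x_0 + \rho)$.
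Let~$W$ be the part of this component that is mapped onto~$[x_0 - \rho/2, x_0 + \rho/2]$.
Then~$\tau(W) \ge n$.

Let~$\rho_j$ be the distance from~$f^j(x)$ to the nearest endpoint of~$f^j(W)$.
For~$j < n$ the interval~$f^j(W)$ contains no critical point.
Hence~$\rho_j \le \dist(f^j(x), \Crit(f))$, and~$f$ maps the endpoints of~$f^j(W)$ to those of~$f^{j + 1}(W)$.
The mean value theorem and Lemma~\ref{l:one step}(2) give
$$ \rho_{j + 1} \le e^{\theta(f^j(W))} |Df(f^j(x))| \rho_j. $$
Since~$\rho_n = \rho/2$ and~$\rho_0 \le \delta_n/2$, we obtain~$\rho \le e^{\Theta_n} |Df^n(x)| \delta_n$.
\end{proof}

\begin{lemm}
\label{l:Theta}
We have~$\Theta_n = o(n)$.
If~$\chiinff > 0$ and~$Df$ is H{\"o}lder continuous, then~$\Theta_n = O(\ln n)$ as~$n \to + \infty$.
\end{lemm}
\begin{proof}
Let~$W$ satisfy~$\tau(W) \ge n$, and put~$U_m := f^{n - m}(W)$ for~$1 \le m \le n$.
By~\eqref{e:orbit sizes} we have~$|U_m| \le \delta_m$.
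We bound~$\sum_m \theta(U_m)$, with constants independent of~$n$ and~$W$.

\partn{1}
Fix an integer~$L \ge 1$.
As no critical point is periodic, there is~$\eta > 0$ such that~$f^j(B(c, 2\eta))$ is disjoint from~$B(c, 2 \eta)$ for each critical point~$c$ and each~$j$ in~$\{1, \ldots, L\}$.
Take~$m_0$ so large that~$\delta_{m_0} < \eta$, and that~$\theta(U) \le 1/L$ whenever~$|U| \le \delta_{m_0}$ and~$U$ is disjoint from~$B(\Crit(f), \eta)$.
For a given~$c$, two distinct indices~$m \ge m_0$ for which~$U_m$ meets~$B(c, \eta)$ differ by more than~$L$.
Therefore
$$ \Theta_n \le \frac{n}{L} + \left( m_0 + \# \Crit(f) \left( \frac{n}{L} + 1 \right) \right) \ln K. $$
Since~$L$ is arbitrary, $\Theta_n = o(n)$.

\partn{2}
Suppose~$\chiinff > 0$ and that~$Df$ is H{\"o}lder continuous of exponent~$\alpha$.
By part~$1$ and~\eqref{e:length} there are~$K_1, \kappa > 0$ with~$\delta_m \le K_1 e^{- \kappa m}$ for all~$m$.

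We first show that there is~$a > 0$ such that for each critical point~$c$, each small~$t > 0$, and each~$j \ge 1$,
\begin{equation}
\label{e:return}
f^j(B(c, t)) \cap B(c, t) \neq \emptyset
\quad \text{implies} \quad
j \ge a \ln (1/t).
\end{equation}
Let~$U$ be the closure of~$B(c, 2t)$.
Its image by~$f^j$ meets~$B(c, t)$ and is not contained in~$U$, so it has length at least~$t$.
This length is also at most a constant times~$\| Df \|^j t^{\ell_c}$.
Since~$\ell_c > 1$, we get~\eqref{e:return}.

Put~$\gamma := \sum_c (\ell_c - 1)$ and~$\kappa' := \min \{ \kappa, \alpha \kappa / (2 \gamma) \}$.
If~$\dist(U_m, \Crit(f)) \ge e^{- \kappa' m}$, then~$|Df| \ge K_0^{-1} e^{- \gamma \kappa' m}$ on~$U_m$ by~\eqref{e:product}, and so
$$ \theta(U_m) = O \left( |U_m|^\alpha e^{\gamma \kappa' m} \right) = O \left( e^{- \alpha \kappa m / 2} \right). $$
These indices contribute a bounded amount to the sum.
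For each remaining index~$m$ there is a critical point~$c$ with
$$ U_m \subset B \left( c, (K_1 + 1) e^{- \kappa' m} \right). $$
If this holds for~$m$ and for some~$m' > m$ with the same~$c$, then the ball above contains both~$U_{m'}$ and~$f^{m' - m}(U_{m'}) = U_m$.
By~\eqref{e:return} we have~$m' \ge (1 + a \kappa'/2) m$ as soon as~$m$ exceeds a fixed constant.
So there are~$O(\ln n)$ remaining indices, each contributing at most~$\ln K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:non-flat}]
If~$\chiinff = 0$, the bound for~$\delta_n$ follows from~$\delta_n \le |I|$.
If~$\chiinff > 0$, it follows from~\eqref{e:length} and Lemma~\ref{l:Theta}; in the H{\"o}lder case use~$(n + i)^A \le n^A (1 + i)^A$ to bound the supremum.
Inserting the bound for~$\delta_n$ into~\eqref{e:derivative} and using Lemma~\ref{l:Theta} again gives the bound for~$\Lambda_n(x_0)$, after enlarging~$C_n$.
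\end{proof}

\section{Flat points}
\label{s:flat}
We now drop all hypotheses on the critical set.
We prove Theorem~\ref{t:flat} in~\S\ref{ss:flat exponent}, estimate the exceptional set in~\S\ref{ss:exceptional}, and deduce the Main Theorem in~\S\ref{ss:proof of main}.

\subsection{Exponents in the presence of a flat point}
\label{ss:flat exponent}
Fix a real~$r > 1$, let~$k$ be the largest integer strictly less than~$r$, and put~$\beta := 1 - 1/r$.
The next lemma is an inequality of Landau--Kolmogorov type.
It is important that the constant~$4k^2$ does not depend on the map.

\begin{lemm}
\label{l:interpolation}
For every~$g \colon I \to I$ of class~$C^r$ there is~$B_g > 0$ such that each compact interval~$U$ satisfies
$$ \sup_U |Dg| \le \max \left\{ 4k^2 \frac{|g(U)|}{|U|}, \, B_g |g(U)|^{\beta} \right\}. $$
\end{lemm}
\begin{proof}
Let~$P_x$ be the Taylor polynomial of~$g$ of degree~$k$ at~$x$.
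There is~$H > 0$ such that~$|g(y) - P_x(y)| \le H |y - x|^r$ for all~$x$ and~$y$ in~$I$.
We may assume~$|g(U)| > 0$.
Put
$$ t := \min \left\{ |U|, (|g(U)|/H)^{1/r} \right\}. $$
Given~$x$ in~$U$, take a compact interval~$U' \subset U$ of length~$t$ containing~$x$.
On~$U'$ we have~$|P_x - g(x)| \le |g(U)| + H t^r \le 2 |g(U)|$.
Markov's inequality states that a polynomial~$P$ of degree at most~$k$ satisfies~$\sup_{U'} |DP| \le 2k^2 t^{-1} \sup_{U'} |P|$.
Hence~$|Dg(x)| = |DP_x(x)| \le 4k^2 |g(U)|/t$.
This is the assertion with~$B_g = 4k^2 H^{1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Lemma~\ref{l:periodic} gives~$\chiperf = \chiinff$.
Fix an integer~$q \ge 1$ and put
$$ g := f^q \quad \text{and} \quad a := 4k^2 \| Dg \|^{1/r} \ge 1. $$

\partn{1}
We show that there is~$C > 0$ such that, if~$W$ is a compact interval and~$n \ge 0$ is the least integer with~$g^n(W) = I$, then
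\begin{equation}
\label{e:fractional}
\sup_W |Dg^n| \le C a^n |W|^{- \beta}.
\end{equation}
Since~$|g(U)|/|U| \le \| Dg \|$, Lemma~\ref{l:interpolation} implies that each compact interval~$U$ satisfies
\begin{equation}
\label{e:fractional step}
\sup_U |Dg| \le \max \left\{ a, B_g |U|^\beta \right\} \left( \frac{|g(U)|}{|U|} \right)^{\beta}.
\end{equation}
Take~$N$ such that~$B_g \delta_N^\beta \le a$.
For~$j < n$ we have~$\tau(g^j(W)) \ge n - j$, and so~$|g^j(W)| \le \delta_{n - j}$.
Thus for~$U = g^j(W)$ the maximum in~\eqref{e:fractional step} equals~$a$, except for at most~$N$ values of~$j$.
Taking the product over~$j < n$ gives~\eqref{e:fractional} with~$C = |I|^\beta \max \{ 1, B_g |I|^\beta \}^N$.

\partn{2}
By the hypothesis on~$c$ and Taylor's formula, there is~$H' > 0$ such that every compact interval~$U$ containing~$c$ satisfies~$|f(U)| \le H' |U|^r$.
Equivalently, $|f(U)|/|U| \le (H')^{1/r} |f(U)|^\beta$.
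So Lemma~\ref{l:interpolation} applied to~$f$ gives a constant~$C'$, independent of~$U$, with
$$ \sup_U |Df| \le C' |f(U)|^\beta. $$
Apply~\eqref{e:fractional} to~$W = f(U)$.
The powers of~$|f(U)|$ cancel, and since~$f^{qn + 1}(U) = I$, Lemma~\ref{l:covering}(1) yields
$$ e^{(qn + 1) \chiinff} \le \sup_U |Df^{qn + 1}| \le C C' a^n. $$
As~$U$ shrinks to~$c$ the integer~$n$ tends to infinity.
Therefore
$$ \chiinff \le \frac{\ln a}{q} = \frac{\ln (4k^2)}{q} + \frac{1}{r} \cdot \frac{\ln \| Df^q \|}{q}. $$
Letting~$q \to + \infty$ gives~$\chiinff \le R(f)/r$.

\partn{3}
Suppose~$f$ is of class~$C^r$ and~$\chiperf > R(f)/r$.
By what we have shown, for each critical point~$c$ there is a least integer~$\ell_c$ with~$2 \le \ell_c < r$ and~$D^{\ell_c} f(c) \neq 0$.
Then~$Df(x)/(x - c)^{\ell_c - 1}$ has a finite nonzero limit at~$c$.
So the compact set~$\Crit(f)$ is discrete, hence finite, and~$f$ is non-flat.
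If~$f$ is of class~$C^\infty$ and~$\chiperf > 0$, this applies to every large~$r$, which proves the last assertion.
\end{proof}

\subsection{The exceptional set}
\label{ss:exceptional}
When~$\Crit(f)$ is infinite, the exceptional set can no longer be estimated by counting the points of~$V_n$.
We use Yomdin's reparametrization method~\cite{Yom87} instead.

\begin{prop}
\label{p:Sard}
Let~$f \colon I \to I$ be a surjective map of class~$C^\infty$.
Then the set of points~$x_0$ with~$\liminf_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) < 0$ has Hausdorff dimension zero.
\end{prop}
\begin{proof}
It suffices to fix~$\eps > 0$ and to consider the set~$E$ of those~$x_0$ such that~$\Lambda_n(x_0) \le e^{- 2 \eps n}$ for infinitely many~$n$.
For~$m \ge 0$ put
$$ Z_m := \left\{ y \in I : |Df^j(y)| \le e^{- \eps j} \text{ for } 0 \le j \le m \right\}. $$

\partn{1}
The critical values of an iterate~$g$ of~$f$ form a set of dimension zero.
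In fact, the critical points at which some derivative of~$g$ is nonzero are isolated, and so countable.
For all~$r$ and all small~$t$, the other critical points are covered by~$O(1/t)$ intervals of length~$t$ whose images have length~$O(t^r)$.

Let~$x_0$ be a point of~$E$ that is not a critical value of any iterate, so that~$\Lambda_m(x_0) > 0$ for all~$m$.
We claim that~$x_0$ is in~$f^m(Z_m)$ for infinitely many~$m$.
Let~$n \ge 1$ and~$x$ in~$f^{-n}(x_0)$ satisfy~$|Df^n(x)| \le e^{- 2 \eps n}$, and choose~$i$ in~$\{0, \ldots, n\}$ maximizing~$e^{\eps i} |Df^i(x)|$.
The maximum is at least~$1$.
So~$i < n$, the point~$f^i(x)$ is in~$Z_{n - i}$, and
$$ \Lambda_{n - i}(x_0) \le |Df^{n - i}(f^i(x))| \le e^{- 2 \eps n + \eps i} \le e^{- \eps n}. $$
This forces~$n - i \to + \infty$ as~$n \to + \infty$, which proves the claim.

\partn{2}
Fix integers~$r \ge 2$ and~$q \ge 1$, and put~$g := f^q$ and~$\lambda := e^{- \eps q}$.
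Note that~$\| Dg \| \ge 1$.
For a smooth map~$\gamma \colon [0, 1] \to I$ put~$\| \gamma \|_r := \max_{1 \le i \le r} \| D^i \gamma \|$.
In the formula for~$D^r(g \circ \gamma)$, each term other than~$(Dg \circ \gamma) D^r \gamma$ has at least two factors that are derivatives of~$\gamma$.
So there is~$\sigma$ in~$(0, 1]$ such that
\begin{equation}
\label{e:chain}
\| \gamma \|_r \le \sigma
\quad \text{implies} \quad
\| D^r (g \circ \gamma) \| \le 2 \| Dg \| \cdot \| \gamma \|_r.
\end{equation}

We construct finite families~$\Psi_j$, for~$j \ge 0$, of possibly constant affine maps~$\psi \colon [0, 1] \to I$ whose images cover~$Z_{qj}$ and that satisfy
$$ \| D\psi \| \le \sigma
\quad \text{and} \quad
\| g^j \circ \psi \|_r \le \sigma \lambda^j. $$
They will satisfy~$\# \Psi_{j + 1} \le Q \cdot \# \Psi_j$, where~$Q := C_r (\| Dg \| / \lambda)^{1/r}$ and~$C_r$ depends only on~$r$.
By \emph{restricting}~$\psi$ to a subinterval of~$[0, 1]$ we mean precomposing it with an affine map of~$[0, 1]$ onto that subinterval.
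If the subinterval has length~$b$, this multiplies derivatives of order~$i$ by~$b^i$.

To get~$\Psi_0$, divide~$I$ into intervals of length at most~$\sigma$.
Suppose~$\Psi_j$ is given and put~$s := \sigma \lambda^{j + 1}$.
Restrict each member of~$\Psi_j$ to~$\lceil (2 \| Dg \| / \lambda)^{1/r} \rceil$ equal parts of~$[0, 1]$.
Let~$\psi$ be one of the resulting maps and put~$h := g^{j + 1} \circ \psi$.
By~\eqref{e:chain} we have~$\| D^r h \| \le s$.
So, if~$P$ is the Taylor polynomial of~$Dh$ of degree~$r - 2$ at~$0$, then
$$ \| D^i (Dh - P) \| \le s \quad \text{for } 0 \le i \le r - 1. $$
If~$\psi(t)$ is in~$Z_{q(j + 1)}$, then~$|Dh(t)| \le s$ and hence~$|P(t)| \le 2s$.
The set~$\{ t \in [0, 1] : |P(t)| \le 2s \}$ has at most~$2r$ components; restrict~$\psi$ to each of them.
For such a restriction~$\widetilde{\psi}$, the derivative of~$g^{j + 1} \circ \widetilde{\psi}$ is the sum of two functions.
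One is a polynomial of degree at most~$r - 2$ bounded by~$2s$ on~$[0, 1]$.
The other is bounded by~$s$ together with its first~$r - 1$ derivatives.
By Markov's inequality, $\| g^{j + 1} \circ \widetilde{\psi} \|_r \le K_r s$ for an integer~$K_r$ depending only on~$r$.
Restricting each~$\widetilde{\psi}$ to~$K_r$ equal parts of~$[0, 1]$ gives~$\Psi_{j + 1}$.

\partn{3}
Let~$m \ge 1$ and~$j := \lfloor m/q \rfloor$.
By part~$2$, the set~$f^m(Z_m)$ is covered by~$\# \Psi_0 \cdot Q^j$ intervals of length at most~$\| Df \|^q \lambda^j$.
So the points lying in infinitely many of the sets~$f^m(Z_m)$ form a set of dimension at most
$$ \frac{\ln Q}{\ln (1/\lambda)} \le \frac{\ln C_r}{\eps q} + \frac{\ln \| Df \| + \eps}{\eps r}. $$
Let~$q \to + \infty$ and then~$r \to + \infty$.
By part~$1$, the set~$E$ has dimension zero.
\end{proof}

\subsection{Proof of the Main Theorem}
\label{ss:proof of main}
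In all three cases Lemma~\ref{l:periodic} gives~$\chiperf = \chiinff$, and~\eqref{e:easy} holds.

Suppose first that~$f$ is non-flat.
Items~$1$ and~$3$ follow from~\eqref{e:pull-back sizes}, \eqref{e:easy}, and Proposition~\ref{p:non-flat}.
Since~$\# V_n = O(n)$, the points that lie in~$B(V_n, e^{- \sqrt{n}})$ for infinitely many~$n$ form a set of Hausdorff dimension zero.
For every other point~$x_0$, Proposition~\ref{p:non-flat} gives~$\liminf_{n \to + \infty} \frac{1}{n} \ln \Lambda_n(x_0) \ge \chiinff$.
With~\eqref{e:easy} this proves item~$2$.

By part~$3$ of the proof of Theorem~\ref{t:flat}, the map~$f$ is non-flat in case~(c), and also in case~(a) if~$\chiinff > 0$.
There remains case~(a) with~$\chiinff = 0$.
Then item~$1$ follows from~\eqref{e:easy} and~$M_n(J) \le |I|$, item~$2$ follows from~\eqref{e:easy} and Proposition~\ref{p:Sard}, and item~$3$ is void.
\qed

\section{Exponential mixing and nonuniform hyperbolicity}
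\label{s:NUH}
We deduce Corollary~\ref{c:equivalences} after the following proposition, which is used again in~\S\ref{s:examples}.
For unicritical maps, expansion is derived from exponential mixing in~\cite[Lemma~8.2]{NowSan98}.
For piecewise monotone maps, the lower bound on the density in part~$2$ below follows from~\cite{Dob14}.
We prove it here because we allow infinitely many turning points.

\begin{prop}
\label{p:mixing}
Let~$f \colon I \to I$ be a topologically exact map with H{\"o}lder continuous derivative that has an exponentially mixing acip~$\nu$.
Then there are~$C' > 0$ and~$\lambda > 1$ such that~$M_n(J) \le C' \lambda^{-n}$ for all~$n \ge 1$ and all intervals~$J$ with~$|J| \le |I|/2$.
\end{prop}
\begin{proof}
Inequality~\eqref{e:mixing} bounds the total variation of the signed measure $f^n_*(\psi \nu) - (\int \psi \dd \nu) \nu$.
So it holds for all bounded Borel functions~$\varphi$.
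It also implies that~$\nu$ is mixing, hence ergodic.

\partn{1}
We show that~$\chi := \chi_\nu(f) > 0$.
Suppose~$\nu$ has zero entropy.
Then the Borel $\sigma$-algebra agrees modulo~$\nu$ with its preimage by~$f$, see~\cite[Corollary~4.14.3]{Wal82}.
So for each~$n$ the function~$\psi(x) := x$ is almost everywhere equal to~$\varphi_n \circ f^n$ for some Borel function~$\varphi_n \colon I \to I$.
By~\eqref{e:mixing} the variance of~$\psi$ is zero, which is impossible for an acip.
Thus the entropy is positive, and Ruelle's inequality gives~$\chi > 0$.

\partn{2}
We show that there is~$a_0 > 0$ such that~$\nu(S) \ge a_0 |S|$ for every interval~$S$.
Extend~$f$ to~$\R$ as in Appendix~\ref{s:branches}.
Given a compact interval~$B \subset I$ with rational endpoints and an integer~$L \ge 1$, let~$\cV_n$ be the family of intervals of~$\R$ of length at most~$L e^{- \chi n/2}$ that~$f^n$ maps diffeomorphically onto~$B$ with distortion at most~$L$.
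Its members are pairwise disjoint; let~$H_n$ be their union.
By Lemma~\ref{l:branches}, for almost every backward orbit~$(x_n)_{n \ge 0}$ there is a pair~$(B, L)$ such that~$x_n \in H_n$ for all~$n$.
There are countably many pairs, so we can fix one of them and~$b > 0$ such that~$\nu(H_n) \ge b$ for all~$n$.

Take~$a > 0$ such that the set~$X \subset I$ where the density of~$\nu$ is in~$[a, 1/a]$ satisfies~$\nu(X) > 1 - b/2$.
Let~$S$ be an interval contained in~$B$ and put~$\eta := |S| / (2L|B|)$.
By the Lebesgue density theorem and Egorov's theorem, there is a Borel set~$G \subset X$ with~$\nu(G) > 1 - b/2$ such that every sufficiently short interval~$V$ of~$\R$ that meets~$G$ satisfies~$\Leb(V \setminus X) \le \eta |V|$.
Take~$n$ so large that this applies to the family~$\cV'$ of all members of~$\cV_n$ that meet~$G$.
Then
$$ \sum_{V \in \cV'} |V| \ge \Leb(G \cap H_n) \ge a \nu(G \cap H_n) \ge ab/2. $$
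By the distortion bound, each~$V$ in~$\cV'$ satisfies~$\Leb(V \cap f^{-n}(S)) \ge 2 \eta |V|$.
Hence
$$ \nu(S) = \nu(f^{-n}(S))
\ge a \sum_{V \in \cV'} \Leb \left( V \cap X \cap f^{-n}(S) \right)
\ge \frac{a^2 b \eta}{2}
= \frac{a^2 b}{4L|B|} |S|. $$
Finally, fix~$N$ with~$f^N(B) = I$.
Every compact interval~$S \subset I$ is the image by~$f^N$ of a subinterval of~$B$ of length at least~$|S| / \| Df^N \|$.
The claim follows by invariance of~$\nu$.

\partn{3}
Let~$|J| \le |I|/2$ and let~$W$ be a component of~$f^{-n}(J)$.
Let~$\varphi$ be the indicator function of~$I \setminus J$, and put~$\psi(x) := \dist(x, \R \setminus W)$.
Then~$\varphi \circ f^n \cdot \psi$ vanishes identically and~$\Lip(\psi) \le 1$.
By part~$2$ we have~$\int \varphi \dd \nu \ge a_0 |I|/2$ and~$\int \psi \dd \nu \ge a_0 |W|^2/9$.
So~\eqref{e:mixing} gives~$a_0^2 |I| \cdot |W|^2 \le 18 C \rho^n$, which proves the proposition with~$\lambda = \rho^{-1/2}$.
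\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:equivalences}]
Let~$f$ be topologically exact, and either of class~$C^\infty$ or non-flat of class~$C^1$.
Lemma~\ref{l:periodic} gives~$1 \Leftrightarrow 2$, and~\eqref{e:easy} gives~$4 \Rightarrow 1$ and~$5 \Rightarrow 1$.
If condition~$1$ holds, then~$f$ is non-flat, by hypothesis or by Theorem~\ref{t:flat}.
So condition~$4$ follows from Proposition~\ref{p:non-flat} and~\eqref{e:pull-back sizes}, and condition~$5$ from item~$2$ of the Main Theorem.

Now let~$f$ be of class~$C^\infty$.
Proposition~\ref{p:mixing} gives~$3 \Rightarrow 4$.
If condition~$1$ holds, then~$f$ is non-degenerate.
By~\cite[Corollary~A]{Riv20}, a topologically exact non-degenerate smooth map with~$\chiinff > 0$ has an exponentially mixing acip.
This gives~$1 \Rightarrow 3$.
\end{proof}

\section{Examples of finite smoothness}
\label{s:examples}
In this section we prove Theorem~\ref{t:examples}.
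The map we construct sends an interval of length about~$1/m$ exponentially close, in~$m$, to a repelling fixed point.
This prevents exponential shrinking.
On that interval the map oscillates fast enough to keep the periodic orbits uniformly expanding.

\begin{proof}[Proof of Theorem~\ref{t:examples}]
Choose~$r'$ and~$s$ with
$$ r < r' < s < \min \{ \lfloor r \rfloor + 1, r/(1 - \eps) \}, $$
and put~$\beta := 1 - 1/s$.
Fix an increasing homeomorphism~$\phi$ of~$[0, 1]$ that is~$C^\infty$ with positive derivative on~$(0, 1)$, equals~$t^s$ near~$t = 0$, and satisfies~$\phi(1 - t) = 1 - \phi(t)$.
Fix also an increasing homeomorphism~$\phi_0$ of~$[0, 1]$ that is~$C^\infty$ with positive derivative on~$[0, 1)$, equals the identity on~$[0, 1/2]$, and equals~$\phi$ near~$1$.
There is~$C_0 > 1$ such that on~$[0, 1]$ we have
\begin{equation}
\label{e:profile}
C_0^{-1} \min \{ \phi, 1 - \phi \}^\beta \le D\phi \le C_0,
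\end{equation}
and likewise for~$\phi_0$.

\partn{1}
We define the map.
Let~$N \ge 9$ be an odd integer, to be taken large, and put
$$ L_i := [i/N, (i + 1)/N] \text{ for } 0 \le i < N,
\qquad
T := L_{N - 3} \cup L_{N - 2}. $$
Put~$f(x) := \phi_0(Nx)$ on~$L_0$ and~$f(x) := 1 - \phi_0(N(1 - x))$ on~$L_{N - 1}$.
On~$L_i$ with~$1 \le i \le N - 4$, put~$f(x) := \phi(Nx - i)$ for even~$i$ and~$f(x) := 1 - \phi(Nx - i)$ for odd~$i$.
So~$f$ fixes~$0$, $1/2$, and~$1$, and it vanishes at both endpoints of~$T$.

For~$m \ge 0$ put~$h_m := N^{-m}/2$.
Divide~$T$, from left to right, into intervals~$T_1, T_2, \ldots$ with~$|T_m| = 2/(N m(m + 1))$.
They accumulate at the right endpoint of~$T$.
Divide~$T_m$ into~$\lceil h_m^{-1/s} \rceil$ intervals of equal length~$2 w_m$.
Then
\begin{equation}
\label{e:widths}
\frac{h_m^{1/s}}{2N m(m + 1)} \le w_m \le \frac{h_m^{1/s}}{N}.
\end{equation}
Let~$\Phi \colon \R \to [0, 1]$ be equal to~$\phi(t)$ on~$[0, 1]$, to~$\phi(2 - t)$ on~$[1, 2]$, and to~$0$ elsewhere.
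On each interval~$[u, u + 2w_m]$ of the subdivision of~$T_m$, put~$f(x) := h_m \Phi((x - u)/w_m)$.

The function~$\Phi$ is of class~$C^{r'}$.
The function equal to~$f$ on~$T_m$ and to~$0$ elsewhere is a sum of rescaled copies of~$\Phi$ whose supports have disjoint interiors.
So its~$C^{r'}$ norm is at most a constant times
$$ h_m w_m^{-r'} \le (2N m(m + 1))^{r'} h_m^{1 - r'/s}. $$
These bounds are summable, so the function equal to~$f$ on~$T$ and to~$0$ elsewhere is of class~$C^{r'}$.
Outside~$T$, on each side of a point~$i/N$ in~$(0, 1)$ the map~$f$ is locally a constant plus or minus~$|Nx - i|^s$.
It follows that~$f$ is of class~$C^{r'}$, and hence of class~$C^r$.

\partn{2}
We show that~$f$ expands a singular metric.
Put
$$ P := \{0, 1\} \cup \{ h_m : m \ge 0 \}
\quad \text{and} \quad
d(x) := \dist(x, P). $$
We have~$f(h_m) = h_{m - 1}$ for~$m \ge 1$, so~$f(P) \subset P$.
Moreover, $P$ contains all the critical values.
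There is~$C > 1$, \emph{independent of~$N$}, such that:
\begin{enumerate}
\item[(i)] $\| Df \| \le CN$;
\item[(ii)] $|Df(x)| \ge C^{-1} N d(f(x))^\beta$ for all~$x$;
\item[(iii)] $|Df(x)| \ge C^{-1} N$ if~$d(x) \le 1/(4N)$.
\end{enumerate}
For~(i), note that by~\eqref{e:widths} we have~$h_m / w_m \le 2N m(m + 1) 2^{- \beta m}$.
For~(ii), each~$x$ lies in an interval of some length~$w$ on which~$f$ is a rescaled, possibly reflected, copy of~$\phi$ or~$\phi_0$ with image~$[0, h]$, where~$h \in P$ and~$h^{1/s}/w \ge N$.
Since~$d(f(x)) \le \min \{ f(x), h - f(x) \}$, from~\eqref{e:profile} we get
$$ |Df(x)| \ge C_0^{-1} \frac{h}{w} \left( \frac{d(f(x))}{h} \right)^{\beta} \ge C_0^{-1} N d(f(x))^\beta. $$
For~(iii), the point~$x$ is within~$3/(4N)$ of~$0$, or within~$1/(4N)$ of~$1/2$ or~$1$.
So it suffices to note that~$D\phi_0$ is positive on~$[0, 3/4]$ and~$D\phi$ is positive on~$[1/4, 3/4]$.

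Put~$\kappa := N^{1/s}/(4C^2)$.
We claim that~$|Df(x)| d(x)^\beta \ge \kappa \, d(f(x))^\beta$ for all~$x$.
If~$d(x) \ge 1/(4N)$, this follows from~(ii).
Otherwise it follows from~(iii) and from~$d(f(x)) \le CN d(x)$, which holds by~(i) and~$f(P) \subset P$.
By induction, for all~$n \ge 1$ and all~$x$,
\begin{equation}
\label{e:metric}
|Df^n(x)| d(x)^\beta \ge \kappa^n d(f^n(x))^\beta.
\end{equation}
From now on~$N$ is so large that~$\kappa > 1$ and~$N \ge 8C$.

\partn{3}
We show that~$f$ is topologically exact.
Let~$U$ be a compact interval, and suppose that no iterate of~$U$ meets~$P$.
Then each~$f^n$ maps~$U$ diffeomorphically into a component of~$[0, 1] \setminus P$, and by~\eqref{e:metric}
$$ \kappa^n \int_U d(x)^{- \beta} \dd x \le \int_{f^n(U)} d(y)^{- \beta} \dd y \le 2 \int_0^1 t^{- \beta} \dd t < + \infty. $$
This fails for large~$n$.
Since~$f$ is not constant on any interval, some iterate of~$U$ therefore contains an interval having~$0$, $1/2$, or~$1$ as an endpoint.

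Since~$f(x) = Nx$ on~$[0, 1/(2N)]$, an interval with endpoint~$0$ has an iterate containing~$[0, 1/2]$, and hence~$L_0$.
The endpoint~$1$ is symmetric.
By~(iii), an interval with endpoint~$1/2$ has an iterate containing an interval of length~$1/(4N)$ with that endpoint.
The image of the latter has endpoint~$1/2$ and length at least~$1/(4C) \ge 2/N$, so it contains~$L_{(N - 3)/2}$ or~$L_{(N + 1)/2}$.
In each case an iterate of~$U$ contains an interval~$L_i$ that~$f$ maps onto~$[0, 1]$.

\partn{4}
We check the remaining assertions.
By~\eqref{e:metric}, a periodic point outside~$P$ has exponent at least~$\ln \kappa$.
By~(iii), so do the periodic points in~$P$, which are~$0$, $1/2$, and~$1$.
With Lemma~\ref{l:periodic} and~(i) we get
$$ \chiinff = \chiperf \ge \frac{1}{s} \ln N - \ln (4C^2)
\quad \text{and} \quad
\ln N \le R(f) \le \ln N + \ln C. $$
Since~$1/s > (1 - \eps)/r$, for large~$N$ we have~$\chiperf \ge (1 - \eps) R(f)/r > 0$.
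By~\eqref{e:metric} we also have~$\Lambda_n(x_0) \ge \kappa^n d(x_0)^\beta$, which grows exponentially for~$x_0$ outside the countable set~$P$.

Given~$\delta$ in~$(0, 1)$, take~$j$ with~$h_j \le \delta$.
The interval~$\bigcup_{m \ge n + j} T_m$ is mapped by~$f$ onto~$[0, h_{n + j}]$, and so by~$f^n$ onto~$[0, h_{j + 1}]$.
Hence
$$ M_n([0, \delta]) \ge \sum_{m \ge n + j} |T_m| = \frac{2}{N(n + j)}, $$
and~$\frac{1}{n} \ln M_n([0, \delta]) \to 0$.
By Proposition~\ref{p:mixing}, the map~$f$ has no exponentially mixing acip.
\end{proof}

\appendix
\section{Inverse branches along typical backward orbits}
\label{s:branches}
For maps with H{\"o}lder derivative, the lemma below is the unstable manifold theorem of Ledrappier~\cite{Led81} and Dobbs~\cite{Dob14}.
We include the standard argument in order to cover non-flat maps of class~$C^1$ as well.

Extend a~$C^1$ map~$f \colon I \to I$ to a~$C^1$ map of~$\R$ that is affine on each component of~$\R \setminus I$.
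A \emph{backward orbit} is a sequence~$(x_n)_{n \ge 0}$ in~$I$ with~$f(x_{n + 1}) = x_n$.
The natural extension of an ergodic invariant probability~$\nu$ is a probability on backward orbits that is invariant and ergodic for the shift, and under which each~$x_n$ has law~$\nu$.

\begin{lemm}
\label{l:branches}
Let~$f \colon I \to I$ be a map of class~$C^1$ that is non-flat or has H{\"o}lder continuous derivative.
Let~$\nu$ be an ergodic invariant probability with~$\chi := \chi_\nu(f) > 0$.
Then for almost every backward orbit there are~$\rho > 0$ and~$C^1$ inverse branches~$\phi_n \colon (x_0 - \rho, x_0 + \rho) \to \R$ of~$f^n$, with~$\phi_n(x_0) = x_n$, such that~$\frac{1}{n} \ln |D\phi_n| \to - \chi$ uniformly.
If~$Df$ is H{\"o}lder continuous, then the distortion of~$\phi_n$ is bounded independently of~$n$.
\end{lemm}
\begin{proof}
The function~$\ln |Df|$ is $\nu$-integrable, so~$\nu(\Crit(f)) = 0$.
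By Birkhoff's theorem, almost every backward orbit avoids~$\Crit(f)$ and satisfies~$\frac{1}{n} \ln |Df^n(x_n)| \to \chi$.
In particular~$\frac{1}{n} \ln |Df(x_n)| \to 0$.
Let~$B_n$ be the closed interval of~$\R$ with center~$x_n$ and radius~$e^{- \chi n/2}$.
Let~$\eta_n$ be the logarithm of the distortion of~$f$ on~$B_n$, which is the same as on~$B_n \cap I$.

\partn{1}
We claim that there is~$n_0$ such that the sums~$S_n := \sum_{n_0 < j \le n} \eta_j$ are finite and~$S_n = o(n)$.
If~$Df$ is H{\"o}lder continuous, then~$\eta_n$ is exponentially small for large~$n$, so~$S_n$ is even bounded.

Suppose~$f$ is non-flat.
Then~$\dist(x_n, \Crit(f)) \ge e^{-o(n)}$, so for large~$n$ this distance is at least twice the radius of~$B_n$.
By~\eqref{e:product}, $\eta_n$ is bounded for large~$n$.
For each rational~$t > 0$, uniform continuity of~$Df$ shows that~$\eta_n \to 0$ along the indices with~$\dist(x_n, \Crit(f)) \ge t$.
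Almost surely the other indices have density~$\nu(B(\Crit(f), t))$, which tends to~$0$ with~$t$.
This proves the claim.

\partn{2}
Take~$\rho$ so small that~$\phi_1, \ldots, \phi_{n_0}$ are defined and have distortion at most~$2$, and that for all~$n \ge n_0$
$$ t_n := 2 \rho e^{S_n} |Df^n(x_n)|^{-1} \le e^{- \chi n/2}. $$
We show by induction on~$n \ge n_0$ that~$\phi_n$ is defined and satisfies
\begin{equation}
\label{e:branch}
\bigl| \ln |D\phi_n| + \ln |Df^n(x_n)| \bigr| \le \ln 2 + S_n.
\end{equation}
If this holds for~$n$, then the image of~$\phi_n$ lies within~$t_n$ of~$x_n$.
On~$B_{n + 1}$, whose radius is at least~$t_{n + 1}$, the map~$f$ is a diffeomorphism with
$$ |Df| \ge e^{- \eta_{n + 1}} |Df(x_{n + 1})| = t_n / t_{n + 1}. $$
So~$f(B_{n + 1})$ contains the image of~$\phi_n$, and~$\phi_{n + 1} := (f|_{B_{n + 1}})^{-1} \circ \phi_n$ satisfies~\eqref{e:branch} with~$n + 1$ in place of~$n$.
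The lemma follows from~\eqref{e:branch} and part~$1$.
\end{proof}

\begin{thebibliography}{CRLT19}

\bibitem[Ari26]{Ari26}
Y.~Arima.
Uniform hyperbolic approximation and conditional variational principle of the Birkhoff spectrum for smooth interval maps.
arXiv:2611.40229.

\bibitem[Buz97]{Buz97}
J.~Buzzi.
Intrinsic ergodicity of smooth interval maps.
\emph{Israel J. Math.} 100 (1997), 125--161.

\bibitem[CRLT19]{ChuRivTak19}
Y.~M. Chung, J.~Rivera-Letelier, and H.~Takahasi.
Large deviation principle in one-dimensional dynamics.
\emph{Invent. Math.} 218 (2019), 853--888.

\bibitem[CT17]{ChuTak17}
Y.~M. Chung and H.~Takahasi.
Large deviation principle for $S$-unimodal maps with flat critical point.
arXiv:1708.03695.

\bibitem[Del24]{Del24}
A.~Delplanque.
Hyperbolic absolutely continuous invariant measures for $C^r$ one-dimensional maps.
arXiv:2410.23021.

\bibitem[DL25]{DelLi25}
A.~Delplanque and H.~Li.
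Continuity of Lyapunov exponents for $C^r$ one-dimensional maps.
arXiv:2510.18804.

\bibitem[Dob14]{Dob14}
N.~Dobbs.
On cusps and flat tops.
\emph{Ann. Inst. Fourier} 64 (2014), 571--605.

\bibitem[Kat80]{Kat80}
A.~Katok.
Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
\emph{Publ. Math. IH{\'E}S} 51 (1980), 137--173.

\bibitem[Led81]{Led81}
F.~Ledrappier.
Some properties of absolutely continuous invariant measures on an interval.
\emph{Ergodic Theory Dynam. Systems} 1 (1981), 77--93.

\bibitem[Luz06]{Luz06}
S.~Luzzatto.
Stochastic-like behaviour in nonuniformly expanding maps.
In \emph{Handbook of dynamical systems, Vol.~1B}, Elsevier, 2006, 265--326.

\bibitem[NS98]{NowSan98}
T.~Nowicki and D.~Sands.
Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps.
\emph{Invent. Math.} 132 (1998), 633--680.

\bibitem[Prz93]{Prz93}
F.~Przytycki.
Lyapunov characteristic exponents are nonnegative.
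\emph{Proc. Amer. Math. Soc.} 119 (1993), 309--317.

\bibitem[PRL07]{PrzRiv07}
F.~Przytycki and J.~Rivera-Letelier.
Statistical properties of topological Collet-Eckmann maps.
\emph{Ann. Sci. {\'E}cole Norm. Sup.} 40 (2007), 135--178.

\bibitem[PRL19]{PrzRiv19}
F.~Przytycki and J.~Rivera-Letelier.
Geometric pressure for multimodal maps of the interval.
\emph{Mem. Amer. Math. Soc.} 259 (2019), no.~1246.

\bibitem[PRLS03]{PrzRivSmi03}
F.~Przytycki, J.~Rivera-Letelier, and S.~Smirnov.
Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps.
\emph{Invent. Math.} 151 (2003), 29--63.

\bibitem[RL20]{Riv20}
J.~Rivera-Letelier.
Asymptotic expansion of smooth interval maps.
\emph{Ast{\'e}risque} 416 (2020), 33--63. arXiv:1204.3071.

\bibitem[Rue78]{Rue78}
D.~Ruelle.
An inequality for the entropy of differentiable maps.
\emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

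\bibitem[Wal82]{Wal82}
P.~Walters.
\emph{An introduction to ergodic theory}.
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[Yom87]{Yom87}
Y.~Yomdin.
Volume growth and entropy.
\emph{Israel J. Math.} 57 (1987), 285--300.

\end{thebibliography}

\end{document}
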